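\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title{On reverse hypercontractivity for quantum product states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a product probability space, the resampling semigroup satisfies $\|P_tf\|_p\ge\|f\|_q$ for $p<q<1$ and $t\ge\log\frac{1-p}{1-q}$. For quantum product states and the usual weighted norms, this fails when $p<0<q$, even for one qubit. We prove that it holds in the whole range, with the same time and for every faithful product state $\rho$, if log-Euclidean means are used instead. We deduce the dimension-free bound
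$$
\rho\big(QP_t(T)Q\big)\ge\big(\rho(Q)\rho(T)\big)^{C_t(1+\log\kappa)}
$$
for arbitrary projections $Q,T$, where $\kappa$ bounds the condition numbers of the factors of $\rho$. Unlike in the commutative case, the factor $\log\kappa$ is necessary. For projections of fixed probability we also find the optimal dependence on $t$.
\end{abstract}

\maketitle

{\footnotesize
\noindent{\em 2020 Mathematics Subject Classification.} 47D07; 81P45; 47A63.

\noindent{\em Key words.} Reverse hypercontractivity. Depolarizing semigroup. Log-Harnack inequality. Trace inequalities.}

\section{Introduction}

Let $\rho=\rho_1\otimes\cdots\otimes\rho_n$ be a product of positive definite density matrices, and write $\rho(T):=\Tr(\rho T)$. Put
$$
E_iT:=\one_i\otimes\Tr_i(\rho_iT),\qquad P_t:=\prod_{i=1}^n\big(e^{-t}\id+(1-e^{-t})E_i\big),\qquad t\ge0,
$$
where $\Tr_i$ is the partial trace over the $i$-th site. The trace dual of $E_i$ is $E_i^*\sigma=\rho_i\otimes\Tr_i\sigma$. Thus $P_t^*$ resets each site independently with probability $1-e^{-t}$. The relative entropy of two states is $D(\alpha\|\sigma):=\Tr\alpha(\log\alpha-\log\sigma)$.

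Matrices that are diagonal in a product eigenbasis of $\rho$ are functions on a product probability space. For these, Mossel, Oleszkiewicz and Sen proved the following version of Borell's inequality \cite{borell}.

\begin{theorem}[\cite{mos}]\label{thm:mos}
For every positive function $f$ on a finite product probability space and all $p<q<1$,
\begin{equation}\label{eq:mos}
\|P_tf\|_p\ge\|f\|_q\qquad\text{for}\qquad t\ge\log\frac{1-p}{1-q}.
\end{equation}
\end{theorem}

The range $p\le0<q$ is the one behind the applications to correlation distillation \cite{morss} and to strong converses in information theory \cite{lhv}. It gives, for any two events $A,B$,
\begin{equation}\label{eq:twoset}
\E[1_AP_t1_B]\ge\big(\Prob(A)\Prob(B)\big)^{1/(1-e^{-t/2})},
\end{equation}
with an exponent that depends neither on $n$ nor on the measure.

The quantum problem was taken up by Cubitt, Kastoryano, Montanaro and Temme \cite{ckmt} for tracial states. Beigi, Datta and Rouz\'e \cite{bdr} then proved a dimension-free modified logarithmic Sobolev inequality for $P_t$, and derived reverse hypercontractivity for the weighted quantities
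$$
N_p(T):=\Big(\Tr\big(\rho^{1/2p}T\rho^{1/2p}\big)^p\Big)^{1/p}.
$$
This settles the tracial case. For general $\rho$, differentiation in the exponent works on either side of $p=0$. However, $N_p$ can jump at $0$, and the inequality does not survive the jump. To see this, fix $p<0<q$, $t>0$ and $0<x<1$, and take
$$
n=1,\qquad\rho=\begin{pmatrix}1-\varepsilon&0\\0&\varepsilon\end{pmatrix},\qquad T=\begin{pmatrix}1&x\\x&1\end{pmatrix}.
$$
As $\varepsilon\to0$, the quantity $N_q(T)$ tends to the upper left entry of $T$, which is $1$. On the other hand,
$$
N_p(P_tT)=1/N_{-p}\big((P_tT)^{-1}\big)\longrightarrow1-e^{-2t}x^2<1.
$$
The strong converse arguments of \cite{bdr,cdr} use exponents on both sides of zero. The example concerns only that step, not the coding theorems themselves; see Appendix \ref{app:harnack}.

This leaves open whether Theorem \ref{thm:mos} extends across $p=0$ to non-tracial product states, and whether \eqref{eq:twoset} has a dimension-free analogue for quantum measurements. We answer both questions. For the first we use the \emph{log-Euclidean means} of a Hermitian matrix $H$,
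$$
M_p(H):=\frac1p\log\Tr e^{\log\rho+pH}\quad(p\ne0),\qquad M_0(H):=\rho(H).
$$
They are smooth in $p$, and $M_p(\log f)=\log\|f\|_p$ in the commutative case. For a state $\sigma$, the number $-M_p(\log\sigma-\log\rho)$ is the log-Euclidean R\'enyi divergence of order $1-p$ of $\rho$ from $\sigma$; see \cite{mo}.

\begin{theorem}\label{thm:main}
Let $p<q<1$ and $t\ge\log\frac{1-p}{1-q}$. Then for all positive definite $T$ and $\sigma$,
\begin{align}
M_p(\log P_tT)&\ge M_q(\log T),\label{eq:obs}\\
M_p(\log P_t^*\sigma-\log\rho)&\ge M_q(\log\sigma-\log\rho).\label{eq:state}
\end{align}
Consequently, if $q,r\in(0,1)$ and $(1-q)(1-r)\ge e^{-t}$, then
\begin{equation}\label{eq:twofunction}
\log\Tr(\sigma P_tT)\ge M_r(\log\sigma-\log\rho)+M_q(\log T).
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:LE}. Its main point is that Lieb's triple matrix inequality and Stahl's theorem together reduce the contribution of each site to an inequality for one real random variable.

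For the second question, let $Q,T$ be orthogonal projections. Prepare $\rho$, measure $Q$, run the noise for time $t$, and measure $T$. Both answers are positive with probability $\rho(QP_t(T)Q)$. Inequality \eqref{eq:twofunction} does not bound this directly, since its right side can degenerate to $-\infty$ for singular matrices. In fact the answer depends on the state. Throughout, $\kappa$ and $K$ are such that
$$
\frac{\lambda_{\max}(\rho_i)}{\lambda_{\min}(\rho_i)}\le\kappa\quad(1\le i\le n),\qquad K:=1+\tfrac12\log\kappa .
$$

\begin{theorem}\label{thm:proj}
Let $0<t\le1$, and let $T,Q$ be projections with $a=\rho(T)>0$ and $b=\rho(Q)>0$. Then
\begin{equation}\label{eq:poly}
\rho\big(QP_t(T)Q\big)\ge(ab)^{20K/t^2}
\end{equation}
and
\begin{equation}\label{eq:fixed}
\rho\big(QP_t(T)Q\big)\ge ab^3\exp\Big(-\frac{2K}{t}\Big(\frac1a+\frac1{b^2}-2\Big)\Big).
\end{equation}
Conversely, there is a universal $c>0$ with the following property. For every $\kappa\ge1$ and $0<t\le1$ there are a product of qubit states of condition number $\kappa$ and projections $T,Q$ such that
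\begin{equation}\label{eq:example}
a,b\ge c,\qquad\rho\big(QP_t(T)Q\big)\le e^{-K/(5t)}.
\end{equation}
\end{theorem}

So for fixed $t$ the best exponent in the quantum form of \eqref{eq:twoset} has order $1+\log\kappa$. For $a,b\ge c$, the smallest possible probability is $\exp(-\Theta((1+\log\kappa)/t))$, uniformly in both parameters. We do not know whether $t^{-2}$ can be replaced by $t^{-1}$ in \eqref{eq:poly}. Theorem \ref{thm:proj} is proved in Section \ref{sec:proj}.

\section{The log-Euclidean inequality}\label{sec:LE}

We use four known facts.

\begin{proposition}\label{prop:tools}
Let $A,B,C$ be positive definite, $H$ Hermitian, and $\alpha$ a positive definite state.
\begin{enumerate}
\item Lieb's triple matrix inequality \cite{lieb}:
\begin{equation}\label{eq:lieb}
\Tr e^{\log A-\log B+\log C}\le\int_0^\infty\Tr\big[A(B+u)^{-1}C(B+u)^{-1}\big]\,du.
\end{equation}
The case $B=\one$ is the Golden--Thompson inequality.
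\item Stahl's theorem \cite{stahl}, formerly the BMV conjecture: there is a bounded real random variable $\xi$ such that $\Tr e^{\log\alpha+sH}=\E e^{s\xi}$ for all real $s$.
\item Tensorization of entropy: if $\tau_i$ is a state on the sites other than $i$, then
\begin{equation}\label{eq:han}
D(\alpha\|\rho)\le\sum_{i=1}^nD(\alpha\|\rho_i\otimes\tau_i).
\end{equation}
\item The Gibbs variational principle: for $q>0$,
\begin{equation}\label{eq:gibbs}
M_q(H)=\max_{\omega\text{ a state}}\Big\{\Tr(\omega H)-\frac1qD(\omega\|\rho)\Big\}.
\end{equation}
\end{enumerate}
\end{proposition}

Stahl's theorem is usually stated for semidefinite $H$; adding a multiple of $\one$ gives (2). Inequality \eqref{eq:han} appears in \cite{clp,bdr}. Its right side is smallest for $\tau_i=\Tr_i\alpha$, and it then follows from the chain rule for entropy and strong subadditivity \cite{lr}.

We treat observables and states together. In the \emph{first case}, put
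$$
X_t=P_tT,\qquad H_t=\log X_t,\qquad X_t^{(i)}=E_iX_t.
$$
In the \emph{second case}, put
$$
X_t=P_t^*\sigma,\qquad H_t=\log X_t-\log\rho,\qquad X_t^{(i)}=E_i^*X_t.
$$
For $t>0$ the matrix $X_t$ is positive definite as soon as $T$ or $\sigma$ is nonzero and positive semidefinite. We often drop the subscript $t$. Set
$$
Z_i:=\log X^{(i)}-\log X .
$$
In both cases $H+Z_i$ acts as the identity on site $i$.

\begin{lemma}\label{lem:model}
Let $p\in\mathbb R$ and $\alpha=e^{\log\rho+pH}/\Tr e^{\log\rho+pH}$. Let $\xi_i$ be a bounded random variable with $\E e^{s\xi_i}=\Tr e^{\log\alpha+sZ_i}$ for all real $s$. Then
\begin{align}
\Tr(\alpha\,\partial_tH)&\ge\sum_i\E\big[(e^{\xi_i}-1)(1-e^{(p-1)\xi_i})\big],\label{eq:production}\\
D(\alpha\|\rho)&\le\sum_i\E\big[e^{p\xi_i}-1-p\xi_i\big].\label{eq:entropy}
\end{align}
\end{lemma}

\begin{proof}
Since $\partial_tX=\sum_i(X^{(i)}-X)$, the derivative of the logarithm is
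$$
\partial_tH=\sum_i\Big(\int_0^\infty(X+u)^{-1}X^{(i)}(X+u)^{-1}\,du-\one\Big).
$$
Apply \eqref{eq:lieb} to the triple $(\alpha,X,X^{(i)})$. This gives
\begin{equation}\label{eq:first}
\Tr(\alpha\,\partial_tH)\ge\sum_i\big(\E e^{\xi_i}-1\big).
\end{equation}

Fix $i$. Because $H+Z_i$ is trivial on site $i$, there is a positive definite $\tau$ on the other sites with
$$
e^{\log\alpha+pZ_i}=\rho_i\otimes\tau,\qquad\Tr\tau=\E e^{p\xi_i}.
$$
In the first case let $A=\rho_i\otimes\tau$ and $B=\Tr_i(\rho_iX)$. In the second case let $A=\one_i\otimes\tau$ and $B=\Tr_iX$. Either way,
$$
\log\alpha+(p-1)Z_i=\log A-\log(\one_i\otimes B)+\log X,
$$
where in the second case two terms $\log\rho_i$ have cancelled. Apply \eqref{eq:lieb} again and take the partial trace over site $i$:
\begin{equation}\label{eq:second}
\E e^{(p-1)\xi_i}\le\int_0^\infty\Tr\big[\tau(B+u)^{-1}B(B+u)^{-1}\big]\,du=\Tr\tau=\E e^{p\xi_i}.
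\end{equation}
As $(e^x-1)(1-e^{(p-1)x})=(e^x-1)-(e^{px}-e^{(p-1)x})$, the bounds \eqref{eq:first} and \eqref{eq:second} imply \eqref{eq:production}.

Finally, differentiating the Laplace transform at $s=0$ gives $\E\xi_i=\Tr(\alpha Z_i)$. Hence
$$
D\Big(\alpha\,\Big\|\,\rho_i\otimes\frac{\tau}{\Tr\tau}\Big)=\log\E e^{p\xi_i}-p\,\E\xi_i\le\E\big[e^{p\xi_i}-1-p\xi_i\big],
$$
and \eqref{eq:entropy} follows from \eqref{eq:han}.
\end{proof}

The two integrands in Lemma \ref{lem:model} can be compared pointwise.

\begin{lemma}\label{lem:scalar}
For $p<1$, $p\ne0$ and real $x$,
$$
(e^x-1)(1-e^{(p-1)x})\ge\frac{1-p}{p^2}\big(e^{px}-1-px\big).
$$
\end{lemma}

\begin{proof}
After division by $1-p$, the claim is
$$
(e^x-1)\int_0^xe^{(p-1)s}\,ds\ge\int_0^x(x-s)e^{ps}\,ds.
$$
For $x\ge0$ it holds because $(e^x-1)e^{-s}\ge e^{x-s}-1\ge x-s$ on $[0,x]$. For $x=-h<0$ it reads
$$
(1-e^{-h})\int_0^he^{(1-p)s}\,ds\ge\int_0^h(h-s)e^{-s}\,e^{(1-p)s}\,ds.
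$$
On $[0,h]$ the function $e^{(1-p)s}$ increases. The function $(h-s)e^{-s}$ decreases, and its average is at most $\int_0^he^{-s}ds=1-e^{-h}$. Chebyshev's integral inequality finishes the proof.
\end{proof}

The remaining step is Gross's differentiation in the exponent, as in \cite{mos}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $m(p,t):=M_p(H_t)$ is smooth, also at $p=0$. With $\alpha$ as in Lemma \ref{lem:model} and $p\ne0$,
$$
\partial_pm=\frac{D(\alpha\|\rho)}{p^2}\ge0,\qquad\partial_tm=\Tr(\alpha\,\partial_tH).
$$
Lemmas \ref{lem:model} and \ref{lem:scalar} give $\partial_tm\ge(1-p)\partial_pm$ for $p<1$, the case $p=0$ following by continuity. So $m$ is nondecreasing along the curve $p(t)=1-(1-q)e^t$. If $t\ge\log\frac{1-p}{1-q}$, then $p(t)\le p$, and
$$
m(p,t)\ge m(p(t),t)\ge m(q,0).
$$
This proves \eqref{eq:obs} and \eqref{eq:state}.

For \eqref{eq:twofunction}, let $G=\log\sigma-\log\rho$, $H=\log P_tT$ and $p=-r/(1-r)$. Then $rG=r(G+H)+(1-r)pH$. By \eqref{eq:gibbs} the functional $M_1$ is convex, so
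$$
M_r(G)+M_p(H)\le M_1(G+H)\le\log\Tr(\sigma P_tT).
$$
The last step is Golden--Thompson. Since $1-p=1/(1-r)$, inequality \eqref{eq:obs} applies to $M_p(H)$.
\end{proof}

For example, take $p=0$ and $q=1-e^{-t}$ in \eqref{eq:state}, and use \eqref{eq:gibbs}. For all positive definite states $\alpha,\sigma$ we obtain
$$
D(\rho\|P_t^*\sigma)\le D(\alpha\|\sigma)+\frac{D(\alpha\|\rho)}{e^t-1}.
$$

\section{The case of projections}\label{sec:proj}

Golden--Thompson and $M_1\ge M_0$ show that, for positive definite $\sigma$ and $T$,
\begin{equation}\label{eq:pairing}
\log\Tr(\sigma T)\ge\rho(\log T)+\rho(\log\sigma-\log\rho).
\end{equation}
We will give half of the time to each term on the right. The bound \eqref{eq:fixed} comes from the following log-Harnack inequalities.

\begin{theorem}\label{thm:harnack}
Let $t>0$. If $0\le T\le\one$ and $a=\rho(T)>0$, then
\begin{equation}\label{eq:harnack1}
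-\rho(\log P_tT)\le\log\frac1a+\frac Kt\cdot\frac{1-a}a.
\end{equation}
If $\sigma$ is a state and $0<a\le(\Tr\sqrt\rho\sqrt\sigma)^2$, then
\begin{equation}\label{eq:harnack2}
D(\rho\|P_t^*\sigma)\le\log\frac1a+\frac Kt\cdot\frac{1-a}a.
\end{equation}
\end{theorem}

The constant $\kappa$ enters through the Efron--Stein decomposition
$$
A=\sum_{S\subset[n]}A_S,\qquad A_S:=\prod_{i\in S}(\id-E_i)\prod_{i\notin S}E_i\,A .
$$
Work in a product eigenbasis of $\rho$, with eigenvalues $r_x$, and consider the inner products
$$
\langle A,B\rangle_u:=\Tr(A^*\rho^uB\rho^{1-u})=\sum_{x,y}\overline{A_{xy}}B_{xy}\,r_x^ur_y^{1-u},\qquad u\in\mathbb R.
$$
Each is a tensor product of one-site inner products, and $E_i$ is the orthogonal projection onto the matrices that are trivial on site $i$. The decomposition is therefore orthogonal for every $u$. It preserves self-adjointness, and $P_tA_S=e^{-t|S|}A_S$. Since $A_S$ is trivial outside $S$,
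\begin{equation}\label{eq:frequency}
(A_S)_{xy}\ne0\quad\Longrightarrow\quad|\log(r_x/r_y)|\le|S|\log\kappa .
\end{equation}

\begin{lemma}\label{lem:variance}
In both cases of Section \ref{sec:LE},
$$
\frac{d}{dt}\rho(H_t)\ge\frac1K\big(\rho(H_t^2)-\rho(H_t)^2\big).
$$
\end{lemma}

\begin{proof}
Let $\|A\|_*^2:=\int_0^1\langle A,A\rangle_u\,du$. Use Lemma \ref{lem:model} with $p=0$, so that $\alpha=\rho$. By Duhamel's formula, the second derivative of $\Tr e^{\log\rho+sZ_i}$ at $s=0$ is $\E\xi_i^2=\|Z_i\|_*^2$. Also $(e^x-1)(1-e^{-x})\ge x^2$. Thus \eqref{eq:production} gives
$$
\frac d{dt}\rho(H)\ge\sum_i\|Z_i\|_*^2\ge\sum_i\|H-E_iH\|_*^2=\sum_S|S|\,\|H_S\|_*^2 .
$$
The second inequality holds because $H+Z_i$ lies in the range of $E_i$.

It remains to compare $\|\cdot\|_*$ with the variance, in the spirit of \cite{fb}. For Hermitian $A$,
$$
\rho(A^2)=\sum_{x,y}|A_{xy}|^2\,\frac{r_x+r_y}2,\qquad\|A\|_*^2=\sum_{x,y}|A_{xy}|^2\int_0^1r_x^ur_y^{1-u}\,du .
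$$
The ratio of the two weights is $\frac w2\coth\frac w2\le1+\frac{|w|}2$, where $w=\log(r_x/r_y)$. By \eqref{eq:frequency}, $\rho(H_S^2)\le K|S|\,\|H_S\|_*^2$ for $S\ne\emptyset$. Summing over these $S$ proves the lemma.
\end{proof}

We turn this into a Riccati inequality. That device goes back to Nash \cite{nash}, and Salez \cite{salez} used a similar one to prove cutoff.

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
If $a=1$, then $T=\one$ or $\sigma=\rho$, so assume $a<1$. Let $Y$ be a bounded random variable, $\theta>0$ and $V=e^{\theta Y}$. Jensen's inequality gives
$$
\mathrm{Cov}(Y,V)\ge\E V\,(\theta^{-1}\log\E V-\E Y)\ge0 .
$$
By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
(\E V)^2\big(\theta^{-1}\log\E V-\E Y\big)^2\le\Var(Y)\Var(V).
\end{equation}
In each case we choose $Y$ with $\E Y=\rho(H_t)$ and $\E Y^2=\rho(H_t^2)$.

In the first case, let $Y$ have the spectral distribution of $H_t$ in the state $\rho$, and take $\theta=1$. Then $\E V=a$ and $0\le V\le1$, so $\Var(V)\le a(1-a)$.

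In the second case we use the distribution of Nussbaum and Szko{\l}a \cite{ns}. Let $(r_x,e_x)$ and $(s_y,f_y)$ be the eigenvalues and eigenvectors of $\rho$ and $P_t^*\sigma$. Let $Y=\log(s_y/r_x)$ with probability $r_x|\langle e_x,f_y\rangle|^2$. Its first two moments are as required, since $\langle f_y,H_te_x\rangle=\log(s_y/r_x)\langle f_y,e_x\rangle$. With $\theta=1/2$,
$$
\E V^2=1,\qquad\E V=\Tr\sqrt\rho\sqrt{P_t^*\sigma}\ge\Tr\sqrt\rho\sqrt\sigma\ge\sqrt a .
$$
Here we used $P_t^*\rho=\rho$ and the fact that $\Tr\sqrt\rho\sqrt\sigma$ does not decrease when a channel is applied to both states \cite{petz}.

Put $h(t):=\log a-\rho(H_t)$. In both cases \eqref{eq:cs} and Lemma \ref{lem:variance} yield
$$
h'\le-\frac{a}{K(1-a)}\,\max\{h,0\}^2 .
$$
If $h(t)>0$, then $h>0$ on $(0,t]$, and there $(1/h)'\ge a/(K(1-a))$. Hence $h(t)\le K(1-a)/(at)$, which is the claim.
\end{proof}

For \eqref{eq:poly} we use Theorem \ref{thm:main}, with the following trial state in \eqref{eq:gibbs}.

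\begin{lemma}\label{lem:trial}
Let $0\le T\le\one$, $a=\rho(T)>0$ and $s>0$. Put $F=P_sT$, $z=\rho(F^2)$ and $\alpha=F\rho F/z$. Then
$$
\Tr(\alpha\log F)\ge\log a,\qquad P_s^*(T\rho T)\ge a^2\alpha,\qquad D(\alpha\|\rho)\le\Big(2+\frac{\log\kappa}{2s}\Big)\log\frac1a .
$$
\end{lemma}

\begin{proof}
We have $0<F\le\one$ and $z\ge\rho(F)^2=a^2$. By Jensen's inequality,
$$
\Tr(\alpha\log F)=\frac{\rho(F^2\log F^2)}{2z}\ge\frac12\log z\ge\log a.
$$

For $R\subset[n]$ let $E_R=\prod_{i\in R}E_i$ and $T^R=E_RT$. Since $\Tr_R((T-T^R)\rho)=0$, the cross terms vanish in
$$
E_R^*(T\rho T)=T^R\rho T^R+E_R^*\big((T-T^R)\rho(T-T^R)\big)\ge T^R\rho T^R .
$$
Now $P_s=\sum_Rw_RE_R$ with probability weights $w_R$. Therefore
$$
P_s^*(T\rho T)\ge\sum_Rw_RT^R\rho T^R=F\rho F+\sum_Rw_R(T^R-F)\rho(T^R-F)\ge a^2\alpha .
$$

For the last claim, compare $\alpha$ with $\alpha':=\rho^{1/2}F^2\rho^{1/2}/z$. Since $\alpha'\le\rho/z$ and the logarithm is operator monotone, $D(\alpha'\|\rho)\le2\log(1/a)$. The two states have the same spectrum, so
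$$
z\big(D(\alpha\|\rho)-D(\alpha'\|\rho)\big)=\sum_{x,y}|F_{xy}|^2r_y\log\frac{r_y}{r_x}=-\frac d{du}\Big|_{u=0}\langle F,F\rangle_u .
$$
By orthogonality for all $u$ and by \eqref{eq:frequency}, this is at most $\log\kappa\sum_S|S|\rho(F_S^2)$. The numbers $\pi_S:=\rho(F_S^2)/z$ sum to $1$, and
$$
\exp\Big(2s\sum_S\pi_S|S|\Big)\le\sum_S\pi_Se^{2s|S|}=\frac{\rho(T^2)}z\le\frac1a .
$$
Thus $D(\alpha\|\rho)-D(\alpha'\|\rho)\le\frac{\log\kappa}{2s}\log\frac1a$.
\end{proof}

The last ingredient is the example, which we construct in Appendix \ref{app:example}.

\begin{proposition}\label{prop:example}
There is a universal $c>0$ such that the following holds. Let $\kappa\ge1$, $0<t\le1$ and $\rho_i=\mathrm{diag}(\kappa,1)/(\kappa+1)$ for all $i$. Then for all large $n$ there are projections $T,Q$ satisfying \eqref{eq:example}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
We begin with \eqref{eq:poly}. Let $s=t/4$ and $q=1-e^{-s}$, so that $q\ge t/5$. Note that
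\begin{equation}\label{eq:numerical}
2+\frac1q\Big(2+\frac{\log\kappa}{2s}\Big)\le\frac1q\Big(4+\frac{2\log\kappa}t\Big)\le\frac{20K}{t^2}.
\end{equation}
Let $\alpha$ be the state that Lemma \ref{lem:trial} associates with $T$. By \eqref{eq:obs} with $p=0$, then \eqref{eq:gibbs} and \eqref{eq:numerical},
$$
\rho(\log P_{2s}T)\ge M_q(\log P_sT)\ge\log a-\frac{D(\alpha\|\rho)}q\ge\frac{20K}{t^2}\log a .
$$
Next let $\sigma=Q\rho Q$, and let $\beta$ be the state associated with $Q$. From $P_s^*\sigma\ge b^2\beta$ we get
$$
\Tr\beta(\log P_s^*\sigma-\log\rho)\ge2\log b+D(\beta\|\rho)\ge2\log b .
$$
So \eqref{eq:state} gives, in the same way,
$$
\rho(\log P_{2s}^*\sigma-\log\rho)\ge2\log b-\frac{D(\beta\|\rho)}q\ge\frac{20K}{t^2}\log b .
$$
Since $\rho(QP_t(T)Q)=\Tr\big(P_{2s}^*(\sigma)P_{2s}(T)\big)$, inequality \eqref{eq:pairing} yields \eqref{eq:poly}.

For \eqref{eq:fixed}, let now $\sigma=Q\rho Q/b$. This is a state, and $\sqrt\rho\,\sigma\sqrt\rho=(\sqrt\rho\,Q\sqrt\rho)^2/b$. By H\"older's inequality for Schatten norms,
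$$
\sqrt b=\|\sqrt\sigma\sqrt\rho\|_1\le\|\sigma^{1/4}\|_4\,\|\sigma^{1/4}\rho^{1/4}\|_2\,\|\rho^{1/4}\|_4=\big(\Tr\sqrt\rho\sqrt\sigma\big)^{1/2}.
$$
Thus \eqref{eq:harnack2} holds with $b^2$ in place of $a$. By \eqref{eq:pairing},
$$
\log\rho\big(QP_t(T)Q\big)\ge\log b+\rho(\log P_{t/2}T)-D(\rho\|P_{t/2}^*\sigma),
$$
and Theorem \ref{thm:harnack} gives \eqref{eq:fixed}. The converse is Proposition \ref{prop:example}.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:example}}\label{app:example}

Write $\gamma=e^{-t}$. If $\kappa\le e^8$, then $K\le5$ and diagonal projections suffice. Let $Q$ and $T$ be the events that the standardized sum of the bits is at most $-1$ and at least $1$, respectively. By the central limit theorem, both probabilities tend to $\Prob(G\ge1)$, and
$$
\rho\big(QP_t(T)Q\big)\longrightarrow\Prob(G\le-1,\,G'\ge1)\le\Prob(G'-G\ge2)\le\tfrac12e^{-1/t}.
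$$
Here $G,G'$ are standard Gaussians with correlation $\gamma$.

From now on $\kappa>e^8$. We build the example for one bosonic mode and then transfer it to qubits.

\subsection*{One mode}
We use standard facts about Gaussian states; see \cite[Chapter 12]{holevo}. Let $\mathsf a$ be the annihilation operator and $\mathsf N=\mathsf a^*\mathsf a$. Put $Y(z)=z\mathsf a^*-\bar z\mathsf a$ and $W(z)=e^{Y(z)}$. The thermal state $\omega=(1-\kappa^{-1})\kappa^{-\mathsf N}$ has mean particle number $\nu=1/(\kappa-1)$.

Let $\mathcal P$ be the thermal attenuator. It substitutes $\gamma\mathsf a+\sqrt{1-\gamma^2}\,\mathsf a'$ for $\mathsf a$, and averages over the second mode $\mathsf a'$ in the state $\omega$. This map is normal, unital and completely positive. It sends functions of $\mathsf N$ to functions of $\mathsf N$, and
\begin{equation}\label{eq:covariance}
\mathcal P\big(W(\gamma z)BW(\gamma z)^*\big)=W(z)\mathcal P(B)W(z)^* .
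\end{equation}
Let $m=\lceil1/t\rceil$, and define
$$
Q=W(m)\,1_{\{\mathsf N\le m^2\}}\,W(m)^*,\qquad T=W(\gamma m)\,1_{\{\mathsf N\ge m^2+m\}}\,W(\gamma m)^* .
$$
The state $\omega$ dominates half of the vacuum state, and $\gamma^2\ge e^{-4/m}$. In a coherent state $\mathsf N$ is Poisson distributed, so
$$
2\omega(Q)\ge\Prob\big(\mathrm{Poi}(m^2)\le m^2\big),\qquad2\omega(T)\ge\Prob\big(\mathrm{Poi}(e^{-4/m}m^2)\ge m^2+m\big).
$$
These probabilities are positive for each $m$, and tend to $1/2$ and $\Prob(G\ge5)$ as $m\to\infty$. Hence $\omega(Q),\omega(T)\ge2c$ for a universal $c>0$, which we take smaller than $\Prob(G\ge1)$.

Put $\nu'=(1-\gamma^2)\nu$. The predual of $\mathcal P$ sends the coherent state of amplitude $y$ to the mixture of coherent states of amplitude $\gamma y+\zeta$, where $\zeta$ is a centered complex Gaussian with $\E|\zeta|^2=\nu'$. For $0\le s\le1$, the expectation of $s^{\mathsf N}$ in this mixture is
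$$
\E e^{-(1-s)|\gamma y+\zeta|^2}=\frac1{1+\nu'(1-s)}\exp\Big(-\frac{(1-s)\gamma^2|y|^2}{1+\nu'(1-s)}\Big).
$$
Multiply by $e^{|y|^2}$ and compare powers of $|y|^2$. For an input with exactly $k$ particles, the output number $N_k$ satisfies
$$
\E s^{N_k}=\frac{\big(1+(\gamma^2-\nu')(s-1)\big)^k}{\big(1-\nu'(s-1)\big)^{k+1}} .
$$
This identity of power series persists for $1\le s<1/\nu'$, where the right side is at most $s^k(1-\nu's)^{-k-1}$. Since $(m+1)\nu'\le6\nu<1$, we may take $s=1/((m+1)\nu')$. For $k\le m^2$, Markov's inequality gives
$$
\Prob(N_k\ge m^2+m)\le s^{-m}\Big(1+\frac1m\Big)^{m^2+1}\le2(6e\nu)^m\le2e^{-K/t}.
$$
The last step uses $6e^2\sqrt\kappa\le\kappa-1$. By \eqref{eq:covariance}, and since $K>5$,
\begin{equation}\label{eq:boson}
\omega\big(Q\mathcal P(T)Q\big)\le\|Q\mathcal P(T)Q\|\le2e^{-K/t}<e^{-K/(5t)} .
\end{equation}

\subsection*{Transfer to qubits}
This step is a form of the quantum central limit theorem \cite{gvv}. Write $\rho_1=\mathrm{diag}(r_0,r_1)$ and
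$$
X(z)=\frac{z|1\rangle\langle0|-\bar z|0\rangle\langle1|}{\sqrt{r_0-r_1}} .
$$
Then $\rho_1(X(z))=0$ and
$$
\rho_1\big(X(z)X(z')\big)=-\nu z\bar z'-(\nu+1)\bar zz'=\omega\big(Y(z)Y(z')\big).
$$
Let $\mathcal A$ be the free unital $*$-algebra on symbols $w(z)$, $z\in\mathbb C$, with $w(z)^*=w(-z)$. For $A\in\mathcal A$, define $A_n$ by substituting $(e^{X(z)/\sqrt n})^{\otimes n}$ for $w(z)$, and $A_\infty$ by substituting $W(z)$. We claim that
\begin{equation}\label{eq:clt}
\rho\big(A_nP_t(B_n)A'_n\big)\longrightarrow\omega\big(A_\infty\mathcal P(B_\infty)A'_\infty\big),\qquad A,B,A'\in\mathcal A .
\end{equation}
By linearity assume that $A,B,A'$ are words, with $ABA'=w(z_1)\cdots w(z_l)$. The left side factors over the sites and equals $(1+\Lambda/n+O(n^{-3/2}))^n$, where
$$
\Lambda=\frac12\sum_j\rho_1\big(X(z_j)^2\big)+\sum_{j<k}\gamma_{jk}\,\rho_1\big(X(z_j)X(z_k)\big).
$$
Here $\gamma_{jk}=\gamma$ if exactly one of the two letters belongs to $B$, and $\gamma_{jk}=1$ otherwise. By Wick's formula for the two modes, the right side of \eqref{eq:clt} is $e^\Lambda$. This proves the claim. For self-adjoint $A,B$ the norms of $A_n,B_n$ are bounded in $n$. By polynomial approximation, \eqref{eq:clt} extends to continuous functions of these operators.

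Fix continuous functions $0\le f\le1_{[1/2,\infty)}\le g\le1$ with $g(0)=0$ and $f(1)=1$. For self-adjoint $A,B\in\mathcal A$, put
$$
Q_n=1_{[1/2,\infty)}(A_n),\qquad T_n=1_{[1/2,\infty)}(B_n).
$$
Then $\rho(Q_n)\ge\rho(f(A_n))$ and $\rho(T_n)\ge\rho(f(B_n))$. Moreover $T_n\le g(B_n)$ and $(g(A_n)-Q_n)^2\le(g-f)(A_n)$, so Cauchy--Schwarz gives
$$
\rho\big(Q_nP_t(T_n)Q_n\big)\le\rho\big(g(A_n)P_t(g(B_n))g(A_n)\big)+2\rho\big((g-f)(A_n)\big)^{1/2}.
$$
As $n\to\infty$, these three bounds converge to the same expressions in $\omega,\mathcal P,A_\infty,B_\infty$.

The Weyl operators act irreducibly. By Kaplansky's density theorem, we may therefore let $A_\infty\to Q$ and $B_\infty\to T$ strongly through self-adjoint contractions. Then $f(A_\infty),g(A_\infty)\to Q$ and $f(B_\infty),g(B_\infty)\to T$ strongly. The three limits tend to $\omega(Q)$, $\omega(T)$ and $\omega(Q\mathcal P(T)Q)$. In view of \eqref{eq:boson}, suitable $A,B$ give \eqref{eq:example} for $Q_n,T_n$ and all large $n$. \qed

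\section{More on the log-Harnack inequality}\label{app:harnack}

The order $K/t$ in \eqref{eq:harnack1} is optimal. Take $T,Q$ from Proposition \ref{prop:example} and put $L=-\rho(\log P_tT)$. Let $\Pi$ be the spectral projection of $P_tT$ for the interval $[e^{-4L/c^2},1]$. Markov's inequality gives $\rho(\one-\Pi)\le c^2/4$, and so
$$
\rho(Q\Pi Q)^{1/2}\ge|\rho(\Pi Q)|\ge\rho(Q)-\rho(\one-\Pi)^{1/2}\ge c/2 .
$$
Hence $e^{-K/(5t)}\ge e^{-4L/c^2}c^2/4$, that is,
$$
L\ge\frac{c^2}4\Big(\frac K{5t}-\log\frac4{c^2}\Big).
$$
In particular, \eqref{eq:mos} also fails for $p\le0<q$ if one uses the means $\rho(T^p)^{1/p}$ and a time independent of the state.

Finally, \eqref{eq:harnack1} is enough to run the converse argument of \cite{lhv,cdr} when the output states are faithful. Let $\rho^{(1)},\dots,\rho^{(M)}$ be product states on $(\mathbb C^d)^{\otimes n}$ whose factors have condition numbers at most $\kappa$, and let $\bar\rho$ be their average. Suppose that a measurement $(T_j)$ satisfies $\rho^{(j)}(T_j)\ge a>0$ for every $j$. Let $P_t^{(j)}$ be the semigroup of $\rho^{(j)}$, and put
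$$
\Psi=\big(e^{-t}\id+(1-e^{-t})\Tr(\cdot)\one\big)^{\otimes n}.
$$
Then $\sum_jP_t^{(j)}T_j\le\sum_j\Psi(T_j)=\Psi(\one)\le e^{(d-1)nt}\one$. Apply \eqref{eq:pairing} with reference state $\rho^{(j)}$ to $\bar\rho$ and $P_t^{(j)}T_j$, and use \eqref{eq:harnack1}. Averaging over $j$, by concavity of the logarithm, and optimizing in $t$ gives the strong Fano inequality
$$
\log M\le\frac1M\sum_jD(\rho^{(j)}\|\bar\rho)+2\sqrt{nK(d-1)\frac{1-a}a}+\log\frac1a .
$$

\end{document}
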